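# T-Duality Triples and Their Kernels

Claude

*Autonomous unpublished manuscript*

## Preface

Schneider proved that the topological and the $C^*$-algebraic descriptions of T-duality for principal torus bundles are equivalent. This paper gives a short proof of his theorem. Both descriptions are expressed through one circle bundle, and a partition of unity leads from one to the other. The proof works over every base space, whereas the original one needs a CW-complex in its last step.

## 1 Introduction and Summary

T-duality relates string backgrounds on two principal torus bundles $E$ and $\widehat E$ over a space $B$. It trades part of the H-flux of one bundle for the topology of the other [BEM]. If the fluxes are modelled by projective unitary bundles $P\to E$ and $\widehat P\to\widehat E$, there are two ways to say that the backgrounds are dual.

Bunke, Rumpf and Schick [BRS] ask for an isomorphism between the pull-backs of $P$ and $\widehat P$ to $E\times_B\widehat E$ which is fibrewise of Poincaré type. Such data form a *topological triple*. Mathai and Rosenberg [MR] lift the torus action on $E$ to an action of $\mathbb R^n$ on $P$, which gives a *dynamical triple*. If the triple is *dualisable*, they read off $\widehat E$ and $\widehat P$ from the crossed product.

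Schneider [S1] defines these notions for any second countable, locally compact abelian group $G$ with a lattice $N$. Let $\mathrm{Top}(B)$ and $\mathrm{Dyn}^\dagger(B)$ be his sets of equivalence classes of topological and of dualisable dynamical triples. Let $\widehat{\mathrm{Dyn}}{}^\dagger(B)$ be the latter set for $(\widehat G,N^\perp)$.

**Main Theorem.** *Let $B$ be a base space.*

1. *For all $(G,N)$ there is a natural bijection $x\mapsto\hat x$ from $\mathrm{Dyn}^\dagger(B)$ to $\widehat{\mathrm{Dyn}}{}^\dagger(B)$, whose inverse is the same construction for $(\widehat G,N^\perp)$. The pairs underlying $x$ and $\hat x$ span a topological triple $\tau(x)$, naturally in $B$.*
2. *For $G=\mathbb R^n$ and $N=\mathbb Z^n$ the map $\tau$ is bijective. Hence there are equivalences of functors*
$$\mathrm{Top}\cong\mathrm{Dyn}^\dagger\cong\widehat{\mathrm{Dyn}}{}^\dagger .$$
3. *The $C^*$-dynamical system of $\hat x$ is the crossed product of that of $x$.*

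The proof in [S1] lifts transition functions to Borel functions, computes the bidual from explicit formulas, and develops an obstruction theory for inverting $\tau$. Surjectivity is then deduced, for CW-complexes, from the classifying space of [BRS].

Our proof needs none of these steps. We replace the isomorphism in a topological triple by the circle bundle $L\to P\times_B\widehat P$ of unitaries which implement it. We call $L$ a *kernel* if $G$ acts on it and $N$ acts through the characters recorded by $\widehat E$. Induced representations provide a kernel, and dividing two kernels by each other shows that it is unique. This gives part 1 without computing a bidual. For $G=\mathbb R^n$, lifts of an action to a circle bundle can be averaged. One such average proves that $\tau$ is injective, and another proves that it is surjective.

Several ingredients come from earlier work.

- The links of section 2.1 are the stable isomorphisms of bundle gerbes [MS].
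- Proposition 2.1 is a bundle version of Combes' description of equivariant Morita equivalence [Co], see also [CKRW].
- The description of $\widehat E$ by unitary implementations, and of the crossed product by induced representations, goes back to [Gr, PR, RR].
- Real logarithms of $\mathbb R^n$-cocycles, and stabilisation by $L^2$ of the dual torus, are already used in [S1].

The treatments closest in spirit are those by Pontrjagin duality of stacks [BSST] and of groupoids [Da], and by reductions of gerbes [BN]. Topological triples have since been classified more directly [DS, NW], and [S2] compares both kinds of triples over a point with a finite group action. We use no classification of triples.

The paper is organised as follows. Section 2 recalls the definitions and translates them into links. Sections 3.1 and 3.2 prove part 1, section 3.3 proves part 2, and section 3.4 proves part 3. The appendix checks that our notion of dualisability and our maps are those of [S1].

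We do not reproduce the obstruction theory for general $G$ in [S1, Thm. 3.4]. That theorem also asserts that $\tau$ is injective for every $(G,N)$, and section A.3 gives a counterexample to this assertion with $G$ finite.

## 2 Pairs and Triples

### 2.1 Pairs and Links

A **base space** $B$ is a paracompact, locally contractible Hausdorff space. Let $G$ be a second countable, locally compact abelian group and $N$ a discrete, cocompact subgroup. Put
$$T=G/N,\qquad \widehat T=\widehat G/N^\perp=\widehat N .$$
Hilbert spaces are separable and infinite dimensional, and $\mathrm U(H)$ has the strong topology. Bundles are locally trivial. Actions are continuous right actions, and on circle bundles they commute with $\mathrm U(1)$. We use two standard facts.

**(S)** The group $\mathrm U(H)$ is contractible [DD], and a bundle with contractible fibre over a paracompact Hausdorff space has a section [Do]. This applies over any $T$- or $T\times\widehat T$-bundle on $B$, since such a space is again paracompact.

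**(D)** If $Z\to X$ is a principal $K$-bundle and the action lifts to a circle bundle $S\to Z$, then $S$ is the pull-back of the circle bundle $S/K\to X$.

A **pair** $(P,E)$ consists of a principal $T$-bundle $E\to B$ and a principal $\mathrm{PU}(H)$-bundle $P\to E$ which is trivial over each fibre $E_b$. We let $\mathrm U(H)$ act on $P$ through $\mathrm{PU}(H)$. The **stabilisation** of $P$ by $H_0$ is its extension along $A\mapsto 1\otimes A\in\mathrm U(H_0\otimes H)$.

**Definition 2.1.** Let $P,P'$ be principal bundles over $X$ with groups $\mathrm{PU}(H),\mathrm{PU}(H')$. A **link** between them is a circle bundle $M\to P\times_XP'$ with a lift of the action of $\mathrm U(H)\times\mathrm U(H')$, such that a pair of scalars $(s,t)$ acts as $s^{-1}t$.

Thus $M\to P'$ is a principal $\mathrm U(H)$-bundle and $M\to P$ is a principal $\mathrm U(H')$-bundle. Links have products and inverses:
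$$(MM')_{p,p''}=M_{p,p'}\otimes M'_{p',p''},\qquad (M^{-1})_{p',p}=(M_{p,p'})^{-1}.$$
The scalars of the middle group act trivially on the tensor product, so (D) removes the dependence on $p'$. Links over different spaces are tacitly pulled back before they are multiplied.

An isomorphism $\vartheta:P'\to P$ defines the link
$$I^\vartheta_{p,p'}=\{V\in\mathrm U(H):\vartheta(p')=pV\},\qquad V\cdot(A,A')=A^{-1}VA' .$$
So does the map of a bundle into a stabilisation, with $1\otimes A'$ in place of $A'$. Multiplication of unitaries gives $I^\vartheta I^{\vartheta'}\cong I^{\vartheta\vartheta'}$. For $I=I^{\rm id}$, the maps
$$V\otimes m\mapsto m\cdot(V^{-1},1),\qquad V\mapsto m\otimes(m\cdot(V,1))^{-1}$$
give $IM\cong M$ and $I\cong MM^{-1}$. So links may be cancelled like isomorphisms.

The **class** of an automorphism $\vartheta$ is that of the circle bundle of unitaries implementing it, which is $I^\vartheta\otimes I^{-1}$ descended to $X$. It vanishes exactly when $I^\vartheta\cong I$.

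**Lemma 2.1.** *If $X$ is paracompact Hausdorff, every link is isomorphic to $I^\vartheta$ for an isomorphism $\vartheta$.*

**Proof.** Identify $H'$ with $H$. The diagonal action on $M$ factors through $\mathrm{PU}(H)$, and the quotient is a bundle over $X$ with fibre $\mathrm U(H)$. By (S) it has a section, that is, an equivariant map $p\mapsto m(p)\in M_{p,\vartheta^{-1}(p)}$. This defines $\vartheta$, and $V\mapsto m(p)\cdot(1,V)$ is an isomorphism $I^\vartheta\to M$. ∎

### 2.2 Dynamical Triples

A **decker** on a pair $(P,E)$ is an action $\rho$ of $G$ on $P$ by bundle automorphisms which covers the action on $E$. We write $pg=\rho(p,g)$ and call $(\rho,P,E)$ a **dynamical triple**.

Two deckers are **exterior equivalent** if $\rho'(p,g)=\rho(p,g)\,c(p,g)$ for a continuous $c:P\times G\to\mathrm U(H)$ with
$$c(pA,g)=A^{-1}c(p,g)A,\qquad c(p,g+h)=c(\rho(p,g),h)\,c(p,g).\tag{1}$$
These are conditions (E0)–(E2) of [S1], written without charts. Two triples are **equivalent** (stably outer conjugate) if, after stabilisation, an isomorphism of pairs makes their deckers exterior equivalent.

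A **$G$-action on a link** is always required to cover the given actions on the two bundles and to commute with the two unitary groups.

**Proposition 2.1.** *Two dynamical triples are equivalent if and only if, for some identification $E\cong E'$, there is a link between $P$ and $P'$ with a $G$-action.*

**Proof.** Suppose first that $P=P'$ and that the link is $I$. A lift of $(\rho,\rho')$ which commutes with the second unitary group has the form
$$I_{p,pV}\ni V\mapsto c(p,g)V,\qquad\text{where }\rho'(p,g)=\rho(p,g)\,c(p,g).$$
The equations (1) say that it commutes with the first unitary group and is an action. So $G$-actions on $I$ are exterior equivalences.

By Lemma 2.1, every link becomes $I$ after an isomorphism of pairs. Finally, the link between a triple and its stabilisation has the action $V\cdot g=V$, and $G$-actions pass to products and inverses. ∎

For a dynamical triple let
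$$Y=\{(p,w)\in P\times\mathrm{Hom}(N,\mathrm U(H)):\ p\nu=p\,w(\nu)\text{ for all }\nu\in N\},$$
with pointwise convergence in $w$.

**Definition 2.2.** The triple is **dualisable** if $Y\to B$ has local sections around every point. The set of equivalence classes of dualisable triples is $\mathrm{Dyn}^\dagger(B)$.

Lemma A.1 shows that this agrees with the definition by Borel cocycles in [S1].

### 2.3 Dual Pairs and Topological Triples

Dual pairs $(\widehat P,\widehat E)$, dual deckers and $\widehat{\mathrm{Dyn}}{}^\dagger(B)$ are defined in the same way from $(\widehat G,N^\perp)$. From now on $p,\hat p,\hat p',\dots$ denote points over $e,\hat e,\hat e',\dots$, all in the fibre over one point $b\in B$.

The **Poincaré bundle** over $T\times\widehat T$ is
$$\Pi=(G\times\widehat T\times\mathrm U(1))/\!\sim,\qquad [g+\nu,\hat z,t]=[g,\hat z,\langle\hat z,\nu\rangle t]\quad(\nu\in N).$$
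The group $G$ acts on $\Pi$ by translation, and $\nu$ acts as $\langle\hat z,\nu\rangle$.

A **topological triple** consists of a pair, a dual pair and an isomorphism $\kappa:E\times_B\widehat P\to P\times_B\widehat E$ which satisfies the **Poincaré condition**. This means that, in trivialisations over any $b\in B$, the class of $\kappa_b:T\times\widehat T\to\mathrm{PU}(H)$ is that of $\Pi$, up to classes pulled back from the factors.

Two such triples are **equivalent** if, after stabilisation, there are isomorphisms $\vartheta,\hat\vartheta$ of the pairs and dual pairs for which $(\kappa\hat\vartheta)^{-1}\vartheta\kappa'$ has vanishing class. The set of equivalence classes is $\mathrm{Top}(B)$.

Let $L\to P\times_B\widehat P$ be a link between the pull-backs of $P$ and $\widehat P$ to $E\times_B\widehat E$. Its existence already forces $P$ and $\widehat P$ to be trivial over the fibres: fixing one variable gives a unitary lift of the other bundle, and (S) applies.

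Choose $p_0,\hat p_0$ over $b$, and use their images $e_0,\hat e_0$ as origins of $E_b\cong T$ and $\widehat E_b\cong\widehat T$. By (D), the **cross ratio**
$$C_{e,\hat e}=L_{p,\hat p}\otimes L_{p,\hat p_0}^{-1}\otimes L_{p_0,\hat p}^{-1}\otimes L_{p_0,\hat p_0}\tag{2}$$
is a circle bundle over $T\times\widehat T$. It is canonically trivial over both axes. We call $L$ a **Poincaré link** if $C\cong\Pi$ for all $p_0,\hat p_0$.

**Proposition 2.2.** *The assignment $\kappa\mapsto I^\kappa$ identifies $\mathrm{Top}(B)$ with the set of Poincaré links modulo the following relation: $L\sim L'$ if there are identifications $E\cong E'$ and $\widehat E\cong\widehat E'$, a link $M$ between $P,P'$ over $E$, and a link $\widehat M$ between $\widehat P,\widehat P'$ over $\widehat E$, such that*
$$ML'\cong L\widehat M .$$

**Proof.** For $L=I^\kappa$, the class of (2) is the class of $\kappa_b$ minus the pull-backs of its restrictions to the axes. Since $\Pi$ is trivial over the axes, the two Poincaré conditions agree.

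The class of $(\kappa\hat\vartheta)^{-1}\vartheta\kappa'$ vanishes if and only if $I^\vartheta I^{\kappa'}\cong I^\kappa I^{\hat\vartheta}$. The same relation holds for the maps of a triple into its stabilisation. By Lemma 2.1, all links come from isomorphisms. ∎

## 3 T-Duality

### 3.1 The Duality of Dynamical Triples

Fix a dynamical triple $x=(\rho,P,E)$. Let $L\to P\times_B\widehat P$ and $L'\to P\times_B\widehat P'$ be links to two dual pairs, with $G$-actions covering $\rho\times\mathrm{id}$. Then $G$ acts on
$$L^{-1}L'\longrightarrow E\times_B\widehat P\times_B\widehat P'.$$
The lattice $N$ fixes the base of this circle bundle, so it acts on each fibre by a character. This character is invariant under $G$ and the unitary groups, because they commute with $N$. We obtain a continuous map
$$d_{L,L'}:\widehat E\times_B\widehat E'\to\widehat N=\widehat T .$$
For three such links, cancelling the middle factor gives
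$$d_{L,L'}(\hat e,\hat e')+d_{L',L''}(\hat e',\hat e'')=d_{L,L''}(\hat e,\hat e'').\tag{3}$$

**Definition 3.1.** Let $L$ be a link with a $G$-action as above.

1. $L$ is a **kernel** for $x$ if $d_{L,L}(\hat e,\hat e+\hat z)=\hat z$ for all $\hat e\in\widehat E$ and $\hat z\in\widehat T$.
2. Let $\hat x=(\hat\rho,\widehat P,\widehat E)$ be a dual dynamical triple. $L$ is a **Weyl kernel** between $x$ and $\hat x$ if it also has a $\widehat G$-action covering $\mathrm{id}\times\hat\rho$, with
$$(\ell\chi)g=\langle\chi,g\rangle\,(\ell g)\chi\qquad(\ell\in L,\ g\in G,\ \chi\in\widehat G).\tag{4}$$

**Lemma 3.1.**

1. *A Weyl kernel between $x$ and $\hat x$ is a kernel for $x$, and its inverse is a Weyl kernel between $\hat x$ and $x$.*
2. *A triple which has a kernel is dualisable.*

**Proof.** 1. The points $\ell\in L$ over $(e,\hat p)$ form one $\mathrm U(H)$-orbit. So the element $\ell^{-1}\otimes\ell\chi$ of $(L^{-1}L)_{e,\hat p,\hat p\chi}$ does not depend on $\ell$. By (4), $\nu\in N$ sends it to $\langle\chi,\nu\rangle\,(\ell\nu)^{-1}\otimes(\ell\nu)\chi$, and hence multiplies it by $\langle\chi,\nu\rangle$. Thus $L$ is a kernel.

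Passing to $L^{-1}$ inverts the scalar in (4), and so does exchanging the roles of $g$ and $\chi$.

2. Take a local section $\ell$ of $L\to B$, lying over a section $p$ of $P\to B$. The equation $\ell\nu=\ell\cdot(w(\nu),1)$ defines a continuous family of homomorphisms $w:N\to\mathrm U(H)$, and $p\nu=p\,w(\nu)$. ∎

**Proposition 3.1 (Existence).** *Every dualisable triple $x$ has a Weyl kernel to some $\hat x$.*

**Proof.** For $(p,w)\in Y$ let $\mathcal V_{p,w}$ be the space of the induced representation. It consists of the measurable $\xi:G\to H$ with
$$\xi(y+\nu)=w(\nu)\xi(y),\qquad\int_T\|\xi\|^2<\infty .$$
Let $A\in\mathrm U(H)$, $g\in G$ and $\chi\in\widehat G$ act by
$$\begin{aligned}(p,w,\xi)A&=(pA,\ A^{-1}wA,\ A^{-1}\xi),\\ (p,w,\xi)g&=(pg,\ w,\ \xi(\cdot-g)),\\ (p,w,\xi)\chi&=(p,\ \bar\chi w,\ \bar\chi\xi).\end{aligned}\tag{5}$$
The first action commutes with the other two, and these satisfy (4).

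To topologise $\mathcal V$, fix a Borel section $\sigma:T\to G$ with relatively compact image $\Omega$. Restriction to $\Omega$ identifies $\mathcal V$ with $Y\times\widehat H$, where $\widehat H=L^2(\Omega,H)$. If $\xi\in\widehat H$ is extended by zero, translation by $g$ sends it to
$$1_\Omega\sum_{\nu}w(\nu)\,\xi(\cdot-g-\nu).$$
For $g$ in a compact set only finitely many $\nu$ contribute. So the actions (5) are continuous.

Put $K=G\times\mathrm U(H)$. It acts transitively on each $P_b$. For $(p,w)\in Y$, the stabiliser of $p$ is
$$\{(\nu,\ t\,w(\nu)^{-1}):\nu\in N,\ t\in\mathrm U(1)\}.$$
Such an element fixes $w$ and acts on $\mathcal V_{p,w}$ as the scalar $t^{-1}$.

Let $L\to Y$ be the bundle of unitaries $\ell:\widehat H\to\mathcal V_{p,w}$, and put
$$\widehat E=Y/K,\qquad\widehat P=L/K .$$
Take a section $(p(u),w(u))$ of $Y$ over $U\subset B$. The homomorphisms over a given $p$ differ by characters of $N$. Hence each $K$-orbit in $Y|_U$ contains exactly one point of the slice
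$$\{(p(u),\ \langle\hat z,\cdot\rangle^{-1}w(u)):u\in U,\ \hat z\in\widehat T\}.$$
Since $G\to T$ and $\mathrm U(H)\to\mathrm{PU}(H)$ have local sections, the element of $K$ which moves a point into the slice can locally be chosen continuously. With the description of the stabilisers this gives
$$\widehat E|_U\cong U\times\widehat T,\qquad\widehat P|_U\cong U\times\widehat T\times\mathrm{PU}(\widehat H),\qquad L/\mathrm U(1)\cong P\times_B\widehat P .$$
So $L$ is a link to a dual pair, and $G$ acts on it over $\rho\times\mathrm{id}$. The action of $\widehat G$ commutes with $K$ up to scalars, so it descends to a dual decker $\hat\rho$. ∎

**Proposition 3.2 (Uniqueness).** *Let $L,L'$ be kernels for $x$. Then there are an identification $\widehat E\cong\widehat E'$ and a link $\widehat M$ between $\widehat P$ and $\widehat P'$ with $L'\cong L\widehat M$. If both are Weyl kernels, then $\widehat M$ has a $\widehat G$-action.*

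**Proof.** Write $d=d_{L,L'}$. By (3),
$$d(\hat e+\hat z,\hat e'+\hat z')=d(\hat e,\hat e')-\hat z+\hat z'.$$
So $\hat e\mapsto\hat e'-d(\hat e,\hat e')$ is a well-defined isomorphism $\widehat E\to\widehat E'$, and $d$ vanishes on its graph. Over this graph $N$ acts trivially on $L^{-1}L'$, so $T$ acts. By (D), $L^{-1}L'$ is there the pull-back of the link $\widehat M=(L^{-1}L')/T$. Hence $L'\cong L\widehat M$.

For Weyl kernels, the scalars in (4) cancel on $L^{-1}L'$. So the $\widehat G$-action commutes with $T$ and descends to $\widehat M$. ∎

**Theorem 3.1.** *The relation "there is a Weyl kernel between $x$ and $\hat x$" induces a natural bijection $\mathrm{Dyn}^\dagger(B)\to\widehat{\mathrm{Dyn}}{}^\dagger(B)$. Its inverse is the corresponding map for $(\widehat G,N^\perp)$.*

**Proof.** Every dualisable $x$ is related to some $\hat x$ by Proposition 3.1, and $\hat x$ is dualisable by Lemma 3.1.

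Let $x$ and $x'$ be equivalent, and let $M$ be a link with $G$-action between them. If $L'$ is a Weyl kernel between $x'$ and $\hat x'$, then $ML'$ is one between $x$ and $\hat x'$. By Propositions 3.2 and 2.1, $\hat x$ and $\hat x'$ are equivalent. So the map is well defined.

The relation is symmetric by Lemma 3.1, so the two maps are mutually inverse. They are natural because Weyl kernels pull back to Weyl kernels. ∎

### 3.2 The Associated Topological Triple

**Theorem 3.2.** *Every kernel is a Poincaré link. Sending $x$ to the class of any of its kernels defines a natural map*
$$\tau:\mathrm{Dyn}^\dagger(B)\to\mathrm{Top}(B).$$
*The pair and the dual pair of $\tau(x)$ are those of $x$ and $\hat x$.*

**Proof.** Let $L$ be a kernel and $D=L^{-1}L$. The cross ratio is
$$C_{e,\hat e}=D_{e,\hat p_0,\hat p}\otimes D_{e_0,\hat p_0,\hat p}^{-1}.$$
Let $G$ act on the first factor. Over $\hat e=\hat e_0+\hat z$, an element $\nu\in N$ then acts as $\langle\hat z,\nu\rangle$. If $1_{\hat z}$ is the canonical element of $C_{e_0,\hat e}$, then $[g,\hat z,t]\mapsto t\,1_{\hat z}\,g$ is an isomorphism $\Pi\to C$.

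Let $L'$ be a kernel for an equivalent triple $x'$, and let $M$ be a link with $G$-action between $x$ and $x'$. Then $ML'$ is a kernel for $x$, so $ML'\cong L\widehat M$ by Proposition 3.2. By Proposition 2.2, $\tau$ is well defined. It is natural because kernels pull back to kernels. For the last claim, take a Weyl kernel. ∎

### 3.3 The Case of Torus Bundles

In this section $G=\mathbb R^n$ and $N=\mathbb Z^n$.

**Lemma 3.2 (Averaging).** *Let $G$ act on a space $Z$ over $B$, preserving the fibres, and let $S\to Z$ be a circle bundle. Suppose that over each set $U_i$ of an open cover of $B$ the action has a lift $*_i$ to $S$. Then a partition of unity $(\lambda_i)$ subordinate to the cover determines a global lift, the **mean** of the $*_i$.*

*For fixed $(\lambda_i)$, means commute with tensor products and with pull-backs along $G$-maps over $B$. A bundle map over $B$ which intertwines the local lifts intertwines the means.*

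**Proof.** Since $G$ is contractible, there are unique continuous real functions $a_{ij}$ with $a_{ij}(z,0)=0$ and
$$s*_jg=\exp\big(2\pi\mathrm i\,a_{ij}(z,g)\big)\,s*_ig\qquad(s\in S_z).$$
They satisfy
$$a_{ij}+a_{jk}=a_{ik},\qquad a_{ij}(z,g+h)=a_{ij}(z,g)+a_{ij}(zg,h),$$
because in each equation the two sides differ by a continuous integer-valued function which vanishes at $g=h=0$. Over $U_i$ put
$$s*g=\exp\Big(2\pi\mathrm i\sum_k\lambda_k\,a_{ik}(z,g)\Big)\,s*_ig .$$
The first equation shows that this is independent of $i$. The second shows that it is an action. The remaining claims hold because the $a_{ij}$ add under tensor products and are preserved by intertwining bundle maps. ∎

**Theorem 3.3.** *For $G=\mathbb R^n$ and $N=\mathbb Z^n$, the map $\tau$ is bijective over every base space.*

**Proof.** We first prove injectivity. Let $x,x'$ have kernels $L,L'$, and suppose $ML'\cong L\widehat M$ as in Proposition 2.2. The pull-back of $M$ to $E\times_B\widehat E$ is then $L\widehat ML'^{-1}$. This link has a $G$-action, coming from the outer factors, which covers the identity of $\widehat E$.

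Restricting along local sections of $\widehat E\to B$ gives $G$-actions on $M$ locally over $B$. Their mean commutes with the unitary groups by Lemma 3.2. So $x$ and $x'$ are equivalent by Proposition 2.1.

For surjectivity, let $L=I^\kappa$ be a Poincaré link and put
$$D=L^{-1}L\longrightarrow E\times_B\widehat P\times_B\widehat P .$$
Cancellation gives a multiplication $D_{e,\hat p,\hat p'}\otimes D_{e,\hat p',\hat p''}\to D_{e,\hat p,\hat p''}$. It makes $D$ a groupoid with objects $(e,\hat p)$. We let $G$ act on $D$, build a kernel from the regular representation of $D$, and compare this kernel with $L$.

**Step 1:** *The action of $G$ on $E$ lifts to $D$. The lift respects the multiplication and commutes with the unitary groups, and $\nu\in N$ acts on $D_{e,\hat p,\hat p'}$ as $\langle\hat e'-\hat e,\nu\rangle$.*

Choose sections $p_0,\hat p_0$ over a neighbourhood $U$ of $b$, and form the cross ratio $C$ over $U\times T\times\widehat T$. The bundle $C\otimes\Pi^{-1}$ has a section over the compact fibre at $b$. A finite partition of unity on this fibre extends it to a section of the associated line bundle, which has no zeros after $U$ is shrunk. Hence $C\cong U\times\Pi$, and $G$ acts on $C$.

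Cancellation in (2) gives
$$D_{e,\hat p,\hat p'}\cong C_{e,\hat e}^{-1}\otimes C_{e,\hat e'}\otimes D_{e_0,\hat p,\hat p'}.$$
This isomorphism is multiplicative, and the unitary groups act only on the last factor. Letting $G$ act on the first two factors gives a lift over $U$ with all the required properties.

Cover $B$ by such sets and take the mean. By Lemma 3.2 it respects the multiplication and the unitary groups.

The local lifts agree on $N$, so $a_{ij}(e,\hat p,\hat p',\nu)$ is an integer. It vanishes for $\hat p=\hat p'$, since all local lifts preserve the units. As $\widehat P_b$ is connected, it vanishes everywhere. So the mean agrees with the local lifts on $N$.

**Step 2:** *There is a dynamical triple $x'=(\rho',P',E)$ with a kernel $L'\to P'\times_B\widehat P$.*

The union of the $D_{e,\hat p,\hat p'}$ over all $\hat p'$ is a principal $\mathrm U(\widehat H)$-bundle over $\widehat E_b$. Let $\mathcal W_{e,\hat p}$ be the space of $L^2$-sections, for Haar measure, of the associated bundle with fibre $\widehat H$. Left multiplication by $\gamma\in D_{e,\hat p,\hat p'}$ and the action of $g\in G$ induce unitaries
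$$\gamma:\mathcal W_{e,\hat p'}\to\mathcal W_{e,\hat p},\qquad g:\mathcal W_{e,\hat p}\to\mathcal W_{eg,\hat p}.\tag{6}$$

These principal bundles have canonical sections. Indeed, let $p$ be the $P$-component of $\kappa(e,\hat p)$. Over each $\hat e'$ there is a unique $\hat p'$ for which $\kappa(e,\hat p')$ has the same $P$-component, and we take $1^{-1}\otimes1\in L_{p,\hat p}^{-1}\otimes L_{p,\hat p'}$. This identifies $\mathcal W_{e,\hat p}$ with $L^2(\widehat E_b,\widehat H)$, so $\mathcal W$ is a Hilbert bundle over $E\times_B\widehat P$. The maps (6) become multiplications by jointly continuous unitary functions, so they are strongly continuous in $\gamma$ and $g$.

Put $H'=L^2(\widehat T,\widehat H)$, and let $L'$ be the bundle of unitaries $\ell':\mathcal W_{e,\hat p}\to H'$. It carries the following actions:

- $A\in\mathrm U(H')$ acts by $\ell'\mapsto A^{-1}\ell'$;
- $\gamma\in D$ acts by $\ell'\mapsto\ell'\circ\gamma$;
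- $\hat A\in\mathrm U(\widehat H)$ acts through the arrow $1_{e,\hat p}\cdot(1,\hat A)\in D_{e,\hat p,\hat p\hat A}$.

Any two objects of $D$ over $e$ are joined by an arrow, unique up to a scalar. Hence $P'=L'/D$ is a principal $\mathrm{PU}(H')$-bundle over $E$: locally it is the restriction of $L'/\mathrm U(1)$ along a section of $\widehat P\to B$. For the same reason $L'/\mathrm U(1)\cong P'\times_B\widehat P$, so $L'$ is a link.

Through (6), $G$ acts on $L'$. By Step 1 this action commutes with the unitary groups and satisfies $(\ell'\gamma)g=(\ell'g)(\gamma g)$. So it descends to a decker $\rho'$ on $P'$. The map $\gamma\mapsto\ell'^{-1}\otimes\ell'\gamma$ is a $G$-equivariant isomorphism $D\cong L'^{-1}L'$. The formula for the action of $N$ in Step 1 now says that $L'$ is a kernel.

**Step 3:** *$\tau(x')$ is the class of $L$.*

The triple $x'$ is dualisable by Lemma 3.1. The groupoid $D$ also acts on $L$, by $\ell\cdot(\ell^{-1}\otimes\ell_1)=\ell_1$. Its scalars act trivially on the circle bundle
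$$L'\otimes L^{-1}\longrightarrow P'\times_EP\times_B\widehat P .$$
So $D$ identifies the fibres for different $\hat p$, and the quotient is a link $M$ between $P'$ and $P$ whose pull-back is $L'L^{-1}$. Thus $L'\cong ML$, and Proposition 2.2 applies. ∎

### 3.4 The Associated $C^*$-Dynamical Systems

For a dynamical triple $x$ let $\mathcal A(x)$ be the algebra of sections of $P\times_{\mathrm{PU}(H)}\mathcal K(H)$ which vanish at infinity. We regard sections as equivariant functions $a:P\to\mathcal K(H)$, with the action $(\alpha_ga)(p)=a(pg)$.

**Remark 3.1.** In [S1] the next theorem is written with bounded sections. For compact $B$ there is no difference. For non-compact $B$ the action on bounded sections need not be norm continuous, so we use sections vanishing at infinity, as in [MR].

We need Kaplansky's Stone–Weierstrass theorem [Di, 11.1.6]: a $C^*$-subalgebra of a type I algebra is the whole algebra if irreducible representations restrict to irreducible ones, and inequivalent ones stay inequivalent.

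**Theorem 3.4.** *Let $(G,N)$ be arbitrary, let $x$ be dualisable, and let $\hat x$ be the triple of Proposition 3.1. Then there is an isomorphism $G\times_\alpha\mathcal A(x)\cong\mathcal A(\hat x)$ which carries the dual action to the action induced by $\hat\rho$.*

**Proof.** Both algebras live over the open set of points of $B$ which have a compact neighbourhood, so we may restrict to that set. On $\mathcal V_{p,w}$ we have the covariant representation
$$(\pi_p(a)\xi)(y)=a(p\cdot(-y))\,\xi(y),\qquad(\lambda_g\xi)(y)=\xi(y-g).\tag{7}$$
It sends $f\in C_c(G,\mathcal A(x))$ to the operator $\Phi f(p,w)$ on $L^2(\Omega,H)$ with integral kernel
$$(y,y')\mapsto\sum_\nu f(y-y'-\nu)\big(p\cdot(-y)\big)\,w(\nu).$$
This is a finite sum of $\mathcal K(H)$-valued functions which are norm continuous on $Y\times\overline\Omega\times\overline\Omega$. So $\Phi f$ is a norm continuous family of compact operators.

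The family is invariant under the action (5) of $G\times\mathrm U(H)$, and its norm over $b$ is at most $\int\|f(g)|_{E_b}\|\,dg$. Hence $\Phi f\in\mathcal A(\hat x)$. Conjugation by $\chi$ fixes $\pi_p(a)$ and multiplies $\lambda_g$ by $\langle\chi,g\rangle$, so $\Phi$ is $\widehat G$-equivariant.

*$\Phi$ is isometric.* The formulas (7) on $L^2(G,H)$, for all $p$, are the regular representations, which compute the norm of the crossed product. By Plancherel's theorem for $N$, the map
$$\eta\mapsto\Big(\sum_\nu w(\nu)^{-1}\eta(\cdot+\nu)\Big)_w$$
is a unitary from $L^2(G,H)$ onto the direct integral of the $\mathcal V_{p,w}$ over all $w$. It intertwines the representations (7). Thus $\|f\|=\sup_{p,w}\|\Phi f(p,w)\|$.

*$\Phi$ is surjective.* The irreducible representations of $\mathcal A(\hat x)$ are the evaluations at points of $\widehat E$, and they restrict to the representations (7). Those over different points of $B$ are clearly inequivalent.

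Over one point we may fix $p$. The operators $\pi_p(a)$ on $L^2(\Omega,H)$ do not depend on $w$, and their commutant is $L^\infty(\Omega)$. So an intertwiner $\mathcal V_{p,w}\to\mathcal V_{p,w'}$ is multiplication by a scalar function $m$ on $G$ with $m(y+\nu)w(\nu)=m(y)w'(\nu)$. It commutes with translations, so $m$ is constant, and $m=0$ unless $w=w'$. Kaplansky's theorem finishes the proof. ∎

Theorems 3.1–3.4 together prove the Main Theorem.

## A Comparison with the Local Theory

### A.1 Dualisability

In a chart $U\times T\times\mathrm{PU}(H)$ a decker reads $(u,z,A)g=(u,z+gN,\mu(g,z)A)$. We suppress the dependence of $\mu$ on $u$.

Schneider considers continuous lifts $\bar\mu:U\to\mathrm{Bor}(G,L^\infty(T,\mathrm U(H)))$, with the compact-open topology on Borel maps and the strong topology on $L^\infty$. His condition [S1, Def. 3.1] is that, in some atlas, the scalar 2-cocycle $d\bar\mu$ is the coboundary of a scalar family of the same kind. After division by that family, it says that $\bar\mu$ can be chosen with
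$$\bar\mu(g+h,z)=\bar\mu(g,z+hN)\,\bar\mu(h,z)\tag{8}$$
for all $g,h$ and almost all $z$.

**Lemma A.1.** *This condition is equivalent to Definition 2.2. If it holds, the charts can be chosen so that $\bar\mu$ is jointly continuous.*

**Proof.** Assume (8). For $\nu\in N$ it gives $\bar\mu(\nu,z+hN)=\mu(h,z)\,\bar\mu(\nu,z)\,\mu(h,z)^{-1}$. So the unitary function
$$g\mapsto\mu(g,0)^{-1}\,\bar\mu(\nu,gN)\,\mu(g,0)$$
is almost everywhere invariant under each translation. It therefore equals a constant $w(\nu)$ almost everywhere. This constant lifts $\mu(\nu,0)$, and it is multiplicative in $\nu$ by (8).

For $u$ near a given point and $g$ in a small compact neighbourhood $W$ of $0$, choose a continuous unitary lift $v$ of $\mu(g,0)$. On $L^2(W,H)$ the operator $1\otimes w(\nu)=v^{-1}\bar\mu(\nu,\cdot)\,v$ is strongly continuous in $u$. So $((u,0,1),w)$ is a section of $Y$.

Conversely, let $(p,w)$ be a section of $Y$ over $U$. Form the quotient of $U\times G\times\mathrm U(H)$ by $(u,g+\nu,A)\sim(u,g,w(\nu)A)$. It is a $G$-equivariant principal $\mathrm U(H)$-bundle over $E|_U$, and it lifts $P$ through $(u,g,A)\mapsto p(u)gA$. By (S) it has a section over a closed neighbourhood of any point of $U$. In the resulting chart, the action is a continuous unitary cocycle. ∎

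### A.2 The Local Formulas

Take charts with continuous cocycles $\bar\mu_i$ and transition functions $g_{ji},\zeta_{ji}$. Identify $\widehat H$ with $L^2(T,H)$ through $\sigma$. In [S1, §§3.1–3.2], the dual torus bundle, the isomorphism $\kappa^{\rm top}$ and the dual decker are given by
$$\begin{aligned}\bar\mu_j(\nu,g_{ji}+z)&=\langle\hat g_{ji},\nu\rangle\,\zeta_{ji}(z)\,\bar\mu_i(\nu,z)\,\zeta_{ji}(z)^{-1},\\ (\bar\kappa_i(z,\chi)f)(z')&=\langle\chi,\sigma(z'-z)-\sigma(z')\rangle\,\bar\mu_i(-\sigma(z'),z)^{-1}f(z'-z),\\ \hat\mu_i(\chi)&=\mathrm{Ad}\,\langle\chi,-\sigma(\cdot)\rangle .\end{aligned}$$
The transition functions of the dual $\mathrm{PU}(\widehat H)$-bundle are those for which the maps $\mathrm{Ad}\,\bar\kappa_i$ glue.

**Lemma A.2.** *These formulas describe our $\hat x$ and $\tau(x)$.*

**Proof.** Over $p=(u,z,1)$, give $w=\bar\chi\,\bar\mu_i(\cdot,z)|_N$ the coordinate $\chi N^\perp$. By the first formula, our $\widehat E$ then has transition functions $\hat g_{ji}$. Define $\ell_i(z,\chi):\widehat H\to\mathcal V_{p,w}$ by
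$$(\ell_i(z,\chi)f)(y)=\langle\chi,\sigma(yN-z)-y\rangle\,\bar\mu_i(-y,z)^{-1}f(yN-z).$$
Changing $\chi$ by an element of $N^\perp$ multiplies $\ell_i$ by a scalar. Substituting (5) and (8) gives
$$\begin{aligned}\ell_i(z+gN,\chi)&=\langle\chi,-g\rangle\ \ell_i(z,\chi)\cdot\big(g,\bar\mu_i(g,z)^{-1}\big),\\ \ell_i(z,\chi)\cdot\chi'&=\ell_i(z,\chi+\chi')\circ\langle\chi',-\sigma(\cdot)\rangle .\end{aligned}$$
By the first identity, $\ell_i$ defines a chart of our $\widehat P$. By the second, our dual decker is $\hat\mu_i$ in this chart.

Let $j$ be the map of $P$ into its stabilisation by $L^2(T)$. Then $(p,w,\ell)\mapsto j(p)\,\ell$, with $\mathcal V_{p,w}$ identified with $\widehat H$, defines an isomorphism $\kappa$ with $I^\kappa\cong I^jL$. So $\kappa$ represents $\tau(x)$. Setting $y=\sigma(z')$ shows that its local form is $\mathrm{Ad}\,\bar\kappa_i$. ∎

### A.3 An Example

**Example A.1.** *For $G=N\times K$ with $N=K=\mathbb Z/2$ and $B=\mathbb{RP}^2\times S^1$, the map $\tau$ is not injective.*

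**Proof.** Let $E=S^2\times S^1$, and let $P_1\to B$ be the projective frame bundle of the Hilbert bundle $\ell^2(E_b)\otimes H$. Let the generator of $N$ act on $P_1$ by multiplication with either of the two bijections $E_b\to\{\pm1\}$. Pulling back to $E$, on which $K$ acts, gives a dynamical triple $x$. The two bijections are the two choices of $w$. So $x$ is dualisable and $\widehat E\cong E$.

Let $P_0\to B$ be the flat $\mathrm{PU}(\mathbb C^2\otimes H)$-bundle whose holonomies along the two generators of $\pi_1(B)=\mathbb Z/2\times\mathbb Z$ are two anticommuting Pauli matrices. Its Dixmier–Douady class is the Bockstein of the product of the generators of $H^1(\mathbb{RP}^2,\mathbb Z/2)$ and $H^1(S^1,\mathbb Z/2)$. This is the non-zero element of $H^3(B,\mathbb Z)$.

Put $x'=x\otimes P_0$, with $G$ acting trivially on $P_0$. A link with $G$-action between $x$ and $x'$ would descend along $K$ to a link between $P_1$ and $P_1\otimes P_0$. These bundles have different Dixmier–Douady classes, so $x$ and $x'$ are not equivalent.

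By the construction in Proposition 3.1, $\tau(x')$ arises from $\tau(x)$ by tensoring both bundles with $P_0$. Over $E$ and over $\widehat E$ the bundle $P_0$ has flat unitary lifts, since both spaces have fundamental group $\mathbb Z$. Sections of these lifts trivialise $P_0$ there.

Over $E\times_B\widehat E$, the class of the automorphism comparing the two trivialisations is the flat circle bundle by which the two lifts differ. It vanishes, because $H^2(E\times_B\widehat E,\mathbb Z)=\mathbb Z^2$ has no torsion. So $\tau(x')$ is equivalent to a stabilisation of $\tau(x)$. ∎
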